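\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[hmargin=2.7cm,vmargin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator*{\slim}{s-lim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
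\newcommand{\hb}{\hslash}

\begin{document}

\title[Semiclassical limit of Yukawa asymptotic fields]{A short proof of the
semiclassical limit of asymptotic fields in the Yukawa theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ammari, Falconi and Olivieri showed that, as $\hb\to0$, the asymptotic meson
fields and transition amplitudes of the Yukawa model with ultraviolet cutoff
are given by the wave operators of the Schr\"odinger--Klein--Gordon equation.
In this article we prove their theorem, under the same hypotheses, by one
Gronwall argument. A Wigner measure $\mu$ provides isometries from $L^2(\mu)$
to the Fock space which asymptotically intertwine the classical and quantum
fields at time zero, and the equations of motion preserve this property. No
propagation theorem for Wigner measures, Liouville equation or symbolic
calculus is used. The proof also gives the limit of the scattering amplitudes
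between incoming and outgoing states.
\end{abstract}

\maketitle

\section{Introduction}

Bohr's correspondence principle predicts that quantized matter and radiation
obey classical field equations when many quanta are present. For nucleons
coupled to mesons through a regularized Yukawa interaction, the classical
equation is the Schr\"odinger--Klein--Gordon (S-KG) system. On bounded time
intervals the prediction has been verified for coherent states \cite{Fa} by
Hepp's method \cite{He}, for nearly factorized states by a counting method
\cite{LP}, and for general states \cite{AF} by the Wigner measures of
\cite{AN}.

Scattering, however, involves infinite times. Given a state $\Psi_\hb$ and the
asymptotic creation operators $a^{\pm,*}$, one forms the out and in states
\[
 f^\alpha_\hb=\prod_j a^{+,*}(\alpha_j)\Psi_\hb\,,\qquad
 i^\beta_\hb=\prod_k a^{-,*}(\beta_k)\Psi_\hb\,.
\]
The main result of Ammari, Falconi and Olivieri \cite{AFO} identifies the
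semiclassical limit of the asymptotic Weyl operators and fields. In
particular, under suitable energy bounds,
\begin{equation}\label{eq:intro}
 \lim_{\hb\to0}\langle f^\alpha_\hb,f^\beta_\hb\rangle
 =\int\prod_j\langle\alpha_j,\Lambda^+(u,z)\rangle
 \prod_k\langle\Lambda^+(u,z),\beta_k\rangle\,\dd\mu(u,z)\,,
\end{equation}
and similarly for in states. Here $\mu$ is the Wigner measure of $\Psi_\hb$
and $\Lambda^\pm$ are the wave operators of the S-KG system. The result
consists of Theorem 5.2, Propositions 5.4 and 5.6 and Corollaries 5.5 and 5.7
of \cite{AFO}, in the numbering of the arXiv version.

To our knowledge the proof in \cite{AFO} is the only one available. It rests
on the finite time propagation theorem of \cite{AF}, and on several lemmas
from its proof. That proof extracts Wigner measures at all times, passes to
the limit in Wick observables, derives a Liouville equation in infinite
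dimensions, solves it by a uniqueness argument from optimal transport
\cite{AGS}, and finally removes an extra regularity assumption on the states.
To this, \cite{AFO} adds a separate limiting argument for Weyl operators, for
fields and for products of fields. The last one requires higher order
energy--number estimates, obtained by commutator expansions.

Our proof uses none of these steps. It runs as follows.
\begin{enumerate}[label=\roman*)]
\item The definition of $\mu$ says that the vectors $W(\eta)\Psi_\hb$, with
 $W$ the Weyl operator, have in the limit the same scalar products as the
 characters in $L^2(\mu)$. The Gram--Schmidt procedure then gives isometries
 $L^2(\mu)\to\sH$ into the Fock space, which asymptotically intertwine the
 classical and quantum fields at time zero.
\item The nucleon field evolves by a \emph{unitary} propagator $U_t$. The
 propagator determines the nucleon density, the density determines the meson
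 field, and the meson field generates the propagator. The classical system
 obeys the same three equations. By Gronwall's lemma the intertwining
 therefore persists at all times.
\item Cook's estimate, which is uniform in $\hb$, carries the intertwining to
 $t=\pm\infty$. Intertwining relations can be multiplied, so correlation
 functions need no further dynamical argument.
\end{enumerate}
The conclusion is slightly stronger than in \cite{AFO}. It covers the
scattering amplitudes $\langle f^\alpha_\hb,i^\beta_\hb\rangle$, and the
number of nucleons need not be fixed in \eqref{eq:intro}.

Several ingredients come from earlier work. The estimates of
Section~\ref{sec:est} are those of \cite{AFO}, following \cite{HK,DG99}, and we
reprove them. Strong convergence of time evolved Weyl operators is Hepp's
formulation of the classical limit for coherent states \cite{He}. Step i) is
an instance of the convergence of varying Hilbert spaces \cite{Tr,KS}. Nam, Zhu
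and Zhu \cite{NZZ} recently used that theory to compare the GNS spaces of
Gibbs states with a classical $L^2$ space and to obtain multi-time
correlations. Their work is the closest to ours in spirit. They identify the
limit through a Liouville equation, whose uniqueness they prove by comparing
two classical linear propagators. We compare the quantum propagator with the
classical one directly. Particle number cutoffs are common in the subject (see,
\emph{e.g.}, \cite{FKSS}), and the use of the asymptotic number operator
follows \cite{DG00}.

Apart from basic operator theory, we quote the existence of the objects that
appear in the statement (Section~\ref{sec:model}) and, for correlation
functions only, a textbook criterion for Fock representations
(Section~\ref{sec:corr}).

\medskip\noindent\emph{Outlook of the article}:
Section~\ref{sec:model} describes the model. Section~\ref{sec:tech} contains
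the equations of motion and the uniform estimates. The isometries are built in
Section~\ref{sec:iso}. The main results, Theorems~\ref{thm:weyl} and
\ref{thm:corr}, are proved in Section~\ref{sec:limit}. Two questions are left
open in Section~\ref{sec:open}.

\section{The Yukawa model, its classical counterpart and Wigner measures}
\label{sec:model}

\subsection{Hamiltonian and asymptotic fields}
Let $\fH=L^2(\R^d)$, with scalar product antilinear on the left, and
$\sZ=\fH\oplus\fH$. The symmetric Fock space
$\sH=\Gamma_s(\sZ)=\bigoplus_j\sH^{(j)}$ is the sum of the sectors
$\sH^{(j)}=L^2_s(\R^{dj})\otimes\Gamma_s(\fH)$ with $j$ nucleons. Operators on
$\sH$ depend on $\hb\in(0,1)$, which we omit from the notation. Constants $C$
never depend on $\hb$.

Let $\psi$ and $a$ be the nucleon and meson annihilation operators. For
$\eta=\eta_1\oplus\eta_2\in\sZ$ put $c(\eta)=\psi(\eta_1)+a(\eta_2)$, with the
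scaling $[c(\eta),c^*(\eta')]=\hb\langle\eta,\eta'\rangle$. The second
quantizations $\dG^{(1)},\dG^{(2)}$ and the number operators $N_1,N_2$,
$N=N_1+N_2$ accordingly carry a factor $\hb$. For $s\ge0$ we have the usual
bound
\begin{equation}\label{eq:number}
 \|(N+1)^sc^\sharp(\eta)\Theta\|\le C_s\|\eta\|\,\|(N+1)^{s+1/2}\Theta\|\,,
\end{equation}
and the same bound for $a^\sharp$ and $N_2$. The Weyl operators
$W(\eta)=e^{i(c(\eta)+c^*(\eta))/\sqrt2}$ satisfy
\begin{equation}\label{eq:weyl}
 W(\eta)W(\eta')=e^{-\frac{i\hb}2\Im\langle\eta,\eta'\rangle}W(\eta+\eta')\,,
 \quad
 W(\eta)^*c(\eta')W(\eta)=c(\eta')+\tfrac{i\hb}{\sqrt2}\langle\eta',\eta\rangle\,.
\end{equation}
With $\phi(\xi)=a(\xi)+a^*(\xi)$ and the form sum $h=-\Delta+V$, the
Hamiltonian is
\[
 H=H^0+H^I\,,\qquad H^0=\dG^{(1)}(h)+\dG^{(2)}(\omega)\,,\qquad
 H^I=\dG^{(1)}(\phi(\lambda_x))\,.
\]
We work throughout under the hypotheses of \cite{AFO}.

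\begin{hyp}
There are $C_0,\nu,m>0$ and $\chi\in C_0^\infty(\R^d)$ such that
\begin{gather}
 V\in L^1_{\rm loc}(\R^d)\,,\qquad V(x)\ge C_0\langle x\rangle^{1+\nu}\,,
 \tag{A1}\label{A1}\\
 \omega(k)=\sqrt{k^2+m^2}\,,\tag{A2}\\
 \lambda_x(k)=e^{ik\cdot x}\omega(k)^{-1/2}\chi(k)\,.\tag{A3}
\end{gather}
\end{hyp}

By \eqref{A1}, $h$ has compact resolvent. By the Kato--Rellich theorem, $H$ is
self-adjoint in each sector on the domain of $H^0$, and it is defined on $\sH$
as the direct sum. For $\xi\in\fH$ and a bounded real function $g$, set
$\xi_t=e^{-it\omega}\xi$ and
\[
 \phi_t(\xi)=e^{\frac{it}\hb H}\phi(\xi_t)e^{-\frac{it}\hb H}\,,\qquad
 W_t(\xi)=e^{\frac i{\sqrt2}\phi_t(\xi)}\,,\qquad
 \rho_t(g)=e^{\frac{it}\hb H}\dG^{(1)}(g)e^{-\frac{it}\hb H}\,.
\]
For fixed $\hb$, the asymptotic Weyl operators
\[
 W^\pm(\xi)=\slim_{t\to\pm\infty}W_t(\xi)=e^{\frac i{\sqrt2}\phi^\pm(\xi)}
\]
exist and form regular representations of the Weyl relations
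\cite{HK,DG99}. The asymptotic annihilation operators are
$a^\pm(\xi)=\frac12(\phi^\pm(\xi)+i\phi^\pm(i\xi))$, with adjoints
$a^{\pm,*}(\xi)$.

\subsection{The Schr\"odinger--Klein--Gordon equation}
With $\widehat f(k)=\int e^{ik\cdot x}f(x)\,\dd x$, the S-KG system reads
\[
 i\partial_tu=\bigl(h+2\Re\langle\lambda_x,z\rangle\bigr)u\,,\qquad
 i\partial_tz=\omega z+\omega^{-1/2}\chi\,\widehat{|u|^2}\,.
\]
Its free and full energies at $\zeta=(u,z)\in\sZ$ are
\[
 \sE_0(\zeta)=\|h^{1/2}u\|^2+\|\omega^{1/2}z\|^2\,,\qquad
 \sE(\zeta)=\sE_0(\zeta)+\int2\Re\langle\lambda_x,z\rangle|u(x)|^2\,\dd x\,,
\]
and $\sX=\{\sE_0<\infty\}$. The nonlinearity is locally Lipschitz on $\sZ$ and
on $\sX$. As is well known (see \cite{Fa,AFO}), there is a global continuous
flow $\Phi_t(\zeta)=(u(t),z(t))$ on $\sZ$. It conserves $\|u\|$, leaves $\sX$
invariant and conserves $\sE$ there. The wave operators are the weak limits
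\[
 \Lambda^\pm(\zeta)=\operatorname*{w-lim}_{t\to\pm\infty}e^{it\omega}z(t)\,,
 \qquad\zeta\in\sX\,.
\]
Their existence is checked in Lemma~\ref{lem:cook}.

\subsection{Wigner measures}
Let $e_\eta(\zeta)=e^{i\sqrt2\Re\langle\eta,\zeta\rangle}$ and
$S=H^0+N_1^2+1$. We fix a sequence $\hb_n\to0$. Operators applied to a vector
with index $n$ are taken at $\hb=\hb_n$. The states satisfy the following
standing hypothesis.

\begin{hyp}
The unit vectors $\Psi_n\in\sH$ and the Borel probability measure $\mu$ on
$\sZ$ satisfy
\begin{equation}\tag{A4}\label{A4}
 \sup_n\langle\Psi_n,S\Psi_n\rangle<\infty\,,\qquad
 \lim_n\langle\Psi_n,W(\eta)\Psi_n\rangle=\int e_\eta\,\dd\mu
 \quad\text{for all }\eta\in\sZ\,.
\end{equation}
\end{hyp}

In \cite{AFO} the second condition is also phrased by saying that $\mu$ is the
only Wigner measure of the sequence. The two are equivalent, because every
subsequence with $\langle\Psi_n,N\Psi_n\rangle$ bounded has a Wigner measure
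\cite[Theorem 6.2]{AN}.

\section{Equations of motion and uniform estimates}\label{sec:tech}

\subsection{Equations of motion}
We single out one nucleon, with position $x$, by working in
$\fH\otimes\sH=L^2(\R^d_x;\sH)$. There $h$ and $g$ act on the first factor,
and operators on $\sH$ act on the second. We regard the nucleon field as the
operator $\psi:\Theta\mapsto(x\mapsto\psi(x)\Theta)$ from $\sH$ to
$\fH\otimes\sH$. On $\sH^{(j+1)}$ it is $\sqrt{(j+1)\hb}$ times the inclusion
into $\fH\otimes\sH^{(j)}$. Thus $\psi^*(f\otimes\Theta)=\psi^*(f)\Theta$ and
$\dG^{(1)}(g)=\psi^*g\psi$. Define, sector by sector,
\[
 K=H/\hb+h+\phi(\lambda_x)\,,\qquad U_t=e^{\frac{it}\hb H}e^{-itK}\,.
\]
The operator $U_t$ is unitary on $\fH\otimes\sH$ and commutes with $N_1$. We
also put
\[
 v_t(x)=\phi_t(e^{it\omega}\lambda_x)
 =e^{\frac{it}\hb H}\phi(\lambda_x)e^{-\frac{it}\hb H}\,,\qquad
 g^\xi_t(x)=2\Im\langle\xi_t,\lambda_x\rangle\,.
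\]

These operators have classical counterparts, which are functions of the
initial datum $\zeta=(u,z)$:
\begin{gather*}
 \phi^\cl_t(\xi)=2\Re\langle\xi_t,z(t)\rangle\,,\qquad
 W^\cl_t(\xi)=e^{\frac i{\sqrt2}\phi^\cl_t(\xi)}\,,\qquad
 \rho^\cl_t(g)=\langle u(t),gu(t)\rangle\,,\\
 v^\cl_t(x)=2\Re\langle\lambda_x,z(t)\rangle\,,\qquad
 \psi^\cl=u\,,\qquad \psi^{\cl*}=\langle u,\cdot\,\rangle\,.
\end{gather*}
Finally $U^\cl_t$ is the unitary propagator of $h+v^\cl_t$ on $\fH$, from time
$0$ to time $t$. It is given by a Dyson series, since $v_t^\cl$ is a bounded
potential.

\begin{lemma}\label{lem:eom}
In each sector, with derivatives in the strong sense,
\begin{gather}
 \partial_tW_t(\xi)=\tfrac i{\sqrt2}\rho_t(g^\xi_t)W_t(\xi)\,,\label{eq:W}\\
 \phi_t(\xi)=\phi_0(\xi)+\int_0^t\rho_s(g^\xi_s)\,\dd s\,,\label{eq:phi}\\
 \rho_t(g)=\psi^*U_t^*gU_t\psi\,,\label{eq:rho}\\
 \partial_t(U_t^*e^{-ith})=iU_t^*v_te^{-ith}
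 \quad\text{on }\sD(N_2^{1/2})\,.\label{eq:U}
\end{gather}
The classical counterparts satisfy the same four equations.
\end{lemma}

\begin{proof}
By \eqref{eq:weyl},
$[H^I,W_0(\xi_t)]=\frac\hb{\sqrt2}\dG^{(1)}(g^\xi_t)W_0(\xi_t)$. Since
$W_0(\xi_t)=e^{-itH^0/\hb}W_0(\xi)e^{itH^0/\hb}$, this gives \eqref{eq:W} as
forms on $\sD(H)$. The right-hand side is bounded and strongly continuous in
the sector, so \eqref{eq:W} holds strongly. Integrate it, replace $\xi$ by
$r\xi$ and differentiate at $r=0$. By Stone's theorem we get \eqref{eq:phi},
with equality of domains.

Both $H/\hb$ on $\sH^{(j+1)}$ and $K$ on $\fH\otimes\sH^{(j)}$ are
restrictions to reducing subspaces of the permutation invariant operator
$\sum_{l=0}^j(h_{x_l}+\phi(\lambda_{x_l}))+\dG^{(2)}(\omega)/\hb$. Hence
$\psi e^{-itH/\hb}=e^{-itK}\psi$, which gives \eqref{eq:rho}.

Differentiating $U_t^*e^{-ith}=e^{itK}e^{-it(H/\hb+h)}$ gives \eqref{eq:U} on
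$\sD(K)$, a core for $N_2^{1/2}$. By \eqref{eq:phi}, $v_t(N_2+1)^{-1/2}$ is
bounded and strongly continuous in the sector, so \eqref{eq:U} extends to
$\sD(N_2^{1/2})$.

The classical equations follow from $u(t)=U^\cl_tu$ and
\begin{equation}\label{eq:z}
 i\partial_t\langle\xi_t,z(t)\rangle
 =\int\langle\xi_t,\lambda_x\rangle|u(t,x)|^2\,\dd x\,.\qedhere
\end{equation}
\end{proof}

\subsection{Energy and dispersive estimates}\label{sec:est}
Let $\gamma=2\|\chi/\omega\|^2$. The Cauchy--Schwarz inequality and the bound
$\|a(\lambda_x)\Theta\|\le\|\chi/\omega\|\,\|\dG^{(2)}(\omega)^{1/2}\Theta\|$
give
\[
 \pm H^I\le\tfrac12H^0+\gamma N_1^2\,,\qquad
 |\sE-\sE_0|\le\tfrac12\sE_0+\gamma\|u\|^4\,.
\]
So the conserved operator
\[
 L=H+(\gamma+1)N_1^2+1
\]
satisfies $\frac12S\le L\le CS$. Writing $\Theta(t)=e^{-itH/\hb}\Theta$, we
obtain for all $t$
\begin{equation}\label{eq:energy}
 \|S^{1/2}\Theta(t)\|\le C\|S^{1/2}\Theta\|\,,\qquad
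 \sE_0(\Phi_t\zeta)\le C\bigl(\sE_0(\zeta)+\|u\|^4\bigr)\,.
\end{equation}
Since $mN_2\le S$, it follows that
\begin{equation}\label{eq:cont}
 \|(W^\pm(\xi)-1)\Theta\|\le\sup_t\|\phi(\xi_t)\Theta(t)\|
 \le C\|\xi\|\,\|S^{1/2}\Theta\|\,.
\end{equation}

\begin{lemma}\label{lem:cook}
The wave operators $\Lambda^\pm$ exist on $\sX$. For
$\xi\in C_0^\infty(\R^d\smallsetminus\{0\})$ and $\pm t\ge0$,
\[
 |\langle\Theta,(W^\pm(\xi)-W_t(\xi))\Theta'\rangle|
 \le C_\xi\langle t\rangle^{-\nu}\|S^{1/2}\Theta\|\,\|S^{1/2}\Theta'\|\,.
\]
\end{lemma}

\begin{proof}
On the support of $\xi$ we have $\nabla\omega\ne0$. Integrating $e^{it\omega}$
by parts gives
$|\langle\xi_t,\lambda_x\rangle|\le C_{\xi,M}(\langle x\rangle/\langle t\rangle)^M$
for each integer $M\ge0$. Combining $M=0$, some $M\ge1+\nu$ and \eqref{A1}, we
get
\begin{equation}\label{eq:decay}
 |\langle\xi_t,\lambda_x\rangle|\le C_\xi\langle t\rangle^{-1-\nu}V(x)\,.
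\end{equation}
By \eqref{eq:energy}, the right-hand side of \eqref{eq:z} is then integrable
in $t$, and $z(t)$ is bounded. Such $\xi$ are dense in $\fH$, so $\Lambda^\pm$
exist. Meson Weyl operators commute with $\psi$, so \eqref{eq:W} and
\eqref{eq:decay} give, in each sector,
\[
 |\partial_t\langle\Theta,W_t(\xi)\Theta'\rangle|
 \le C_\xi\langle t\rangle^{-1-\nu}
 \|V^{1/2}\psi\Theta(t)\|\,\|V^{1/2}\psi\Theta'(t)\|\,.
\]
Now use $\psi^*V\psi\le S$ and \eqref{eq:energy}, integrate in time, and sum
over the sectors.
\end{proof}

\section{Wigner measures and intertwining isometries}\label{sec:iso}

Let $\sT$ be the space of finite sums $F=\sum_l\alpha_le_{\eta_l}$ with
$\eta_l\in\sX$. It is dense in $L^2(\mu)$, because a complex measure on $\sZ$
is determined by its Fourier transform, which is continuous. For such a sum
put
\[
 Q_nF=\sum_l\alpha_lW(\eta_l)\Psi_n\,.
\]
By \eqref{eq:weyl} and \eqref{A4}, for all $F,G\in\sT$ and $\eta\in\sZ$,
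\begin{equation}\label{eq:Q}
 \langle Q_nF,W(\eta)Q_nG\rangle\to\langle F,e_\eta G\rangle_{L^2(\mu)}\,,
 \qquad\sup_n\|S^{1/2}Q_nF\|<\infty\,.
\end{equation}
For the bound, note that the shift in \eqref{eq:weyl} changes
$\|(H^0)^{1/2}\Psi_n\|$ by at most $\hb\,\sE_0(\eta_l)^{1/2}$, and adds to
$N_1$ only a nucleon field operator and a constant.

\begin{lemma}\label{lem:iso}
There are isometries $J_n:L^2(\mu)\to\sH$ such that $J_nF-Q_nF\to0$ for every
$F\in\sT$. In particular $J_n1-\Psi_n\to0$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $(F_k)$ of the separable space $L^2(\mu)$ inside
$\sT$. Apply the Gram--Schmidt procedure to $(Q_nF_k)_k$, replacing any vector
that depends linearly on its predecessors by one that does not. Call the
resulting orthonormal family $(J_nF_k)_k$. By \eqref{eq:Q}, the Gram matrix of
$Q_nF_1,\dots,Q_nF_k$ tends to the identity, so $J_nF_k-Q_nF_k\to0$ for each
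$k$. For $F\in\sT$, \eqref{eq:Q} now shows that $J_n^*Q_nF\to F$ weakly and
$\|Q_nF\|\to\|F\|$. Expanding $\|J_nF-Q_nF\|^2$ ends the proof.
\end{proof}

For unitary operators $A_n$ on $\sH$ and $A$ on $L^2(\mu)$, write
\[
 A_n\rightsquigarrow A\qquad\text{if}\qquad A_nJ_n-J_nA\to0\ \text{ strongly.}
\]
This relation is stable under products, and it implies
$\langle\Psi_n,A_n\Psi_n\rangle\to\langle1,A1\rangle$. Since
$\|(A_nJ_n-J_nA)G\|^2=2\|G\|^2-2\Re\langle AG,J_n^*A_nJ_nG\rangle$, it is
equivalent to the weak convergence of $J_n^*A_nJ_n$ to $A$. Hence
\begin{equation}\label{eq:crit}
 A_n\rightsquigarrow A\quad\Longleftrightarrow\quad
 \langle Q_nF,A_nQ_nG\rangle\to\langle F,AG\rangle
 \ \text{ for all }F,G\in\sT\,.
\end{equation}
In particular $W(\eta)\rightsquigarrow e_\eta$ for every $\eta\in\sZ$. The
next lemma passes from unitary groups to their generators.

\begin{lemma}\label{lem:gen}
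Let $I_n$ be contractions from a Hilbert space to $\sH$. Let $B_n,B$ be
self-adjoint, with $e^{isB_n}I_n-I_ne^{isB}\to0$ strongly for all $s\in\R$.
Suppose that $\Theta_n-I_nF\to0$ and $\sup_n\|B_n\Theta_n\|<\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the $I_n$ are isometries, then $F\in\sD(B)$ and
 $I_n^*B_n\Theta_n\to BF$ weakly.
\item If $F\in\sD(B)$ and $\sup_n\||B_n|^{1+\theta}\Theta_n\|<\infty$ for some
 $\theta\in(0,1]$, then $B_n\Theta_n-I_nBF\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $G$ be a weak limit point of $I_n^*B_n\Theta_n$. Apply $I_n^*$ to
$(e^{isB_n}-1)\Theta_n=i\int_0^se^{i\tau B_n}B_n\Theta_n\,\dd\tau$ and take
weak limits. This gives $(e^{isB}-1)F=i\int_0^se^{i\tau B}G\,\dd\tau$, so
$F\in\sD(B)$ and $G=BF$.

(b) The function $D_s(y)=(e^{isy}-1)/(is)$ satisfies
$|D_s(y)-y|\le2|s|^\theta|y|^{1+\theta}$. For fixed $s$ we have
$D_s(B_n)\Theta_n-I_nD_s(B)F\to0$. Therefore
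\[
 \limsup_n\|B_n\Theta_n-I_nBF\|\le C|s|^\theta+\|(D_s(B)-B)F\|\,,
\]
and we let $s\to0$.
\end{proof}

\begin{corollary}\label{cor:X}
We have $\int\sE_0\,\dd\mu<\infty$. In particular $\mu(\sX)=1$.
\end{corollary}

\begin{proof}
The operator $c(\eta)$ is a linear combination of two generators of Weyl
groups. By Lemma~\ref{lem:gen}(a),
$J_n^*c(\eta)\Psi_n\to\langle\eta,\zeta\rangle$ weakly in $L^2(\mu)$. Let
$T=\min(h\oplus\omega,M)$ and let $(\eta_l)$ be an orthonormal basis of $\sZ$.
Then
\[
 \int\langle\zeta,T\zeta\rangle\,\dd\mu
 \le\liminf_n\sum_l\|c(T^{1/2}\eta_l)\Psi_n\|^2
 \le\sup_n\langle\Psi_n,H^0\Psi_n\rangle\,.
\]
Let $M\to\infty$.
\end{proof}

\section{Semiclassical limit of the meson field}\label{sec:limit}

\subsection{Finite times}
The classical objects of Section~\ref{sec:tech} act pointwise in $\zeta$ as
operators on, or between, $L^2(\mu)$ and $\fH\otimes L^2(\mu)=L^2(\mu;\fH)$.
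To make all operators bounded, fix $R\ge1$ and set
\[
 X=(1-N/R)_+\,,\qquad Y_n=XJ_n\,.
\]
We also write $Y_n$ for $1\otimes Y_n$. Since $(1-X)^2\le N/R\le CS/R$,
Lemma~\ref{lem:iso} and \eqref{eq:Q} give
\begin{equation}\label{eq:tight}
 \lim_{R\to\infty}\limsup_n\|(J_n-Y_n)F\|=0
\end{equation}
for $F\in\sT$, and hence for all $F\in L^2(\mu)$.

Call $F$ \emph{localized} if it vanishes outside $\{\|\zeta\|^2\le R\}$.
Classical operators preserve this property. For an operator $A$ with classical
counterpart $A^\cl$, define
\[
 [A]_n=AY_n-Y_nA^\cl\,,\qquad
 \err(A)=\sup_{F\text{ localized},\ \|F\|\le1}\ \limsup_n\|[A]_nF\|\,.
\]
By \eqref{eq:number} and \eqref{eq:phi}, every $[A]_n$ below is bounded on
localized vectors, uniformly in $n$ and $x$ and locally uniformly in time. So
Fatou's lemma allows us to move $\limsup_n$ inside the integrals over time and
over $x$.

\begin{lemma}\label{lem:zero}
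For all $\xi\in\fH$ we have
$\err(W_0(\xi))=\err(\phi_0(\xi))=\err(\psi^*)=\err(\psi)=0$.
\end{lemma}

\begin{proof}
We have $[c(\eta),X]=\bigl((1-(N+\hb)/R)_+-X\bigr)c(\eta)$. The first factor
is at most $\hb/R$ in norm and vanishes where $N\ge R$, so this commutator is
$O(\hb)$ in norm. The same then holds for $[W(\eta),X]$. Hence
$W(\eta)Y_n-Y_ne_\eta\to0$ strongly. Let $F$ be localized. By
\eqref{eq:number}, Lemma~\ref{lem:gen}(b) applies to the Weyl groups with
$I_n=Y_n$, $\Theta_n=Y_nF$ and $\theta=1$. It gives
\[
 c(\eta)Y_nF-Y_n\langle\eta,\zeta\rangle F\to0\,,\qquad
 c^*(\eta)Y_nF-Y_n\langle\zeta,\eta\rangle F\to0\,.
\]
This settles $\phi_0(\xi)$. It also shows that $[\psi^*]_n(f\otimes F)\to0$,
so $\err(\psi^*)=0$ by density. Finally it shows that $P[\psi]_nF\to0$ for the
finite rank projection $P=1_{h\le M}$. Now $\psi^*(1-P)\psi\le H^0/M$, and $X$
commutes with $H^0$. Thus for every $G\in\sT$,
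\[
 \limsup_n\|(1-P)[\psi]_nF\|
 \le\sqrt R\,\|F-G\|+M^{-1/2}\sup_n\|S^{1/2}Q_nG\|+\|(1-P)uF\|\,.
\]
Let $M\to\infty$ and then $G\to F$.
\end{proof}

The following proposition is the core of the proof.

\begin{proposition}\label{prop:finite}
For all $t\in\R$ and $\xi\in\fH$ we have
$W_t(\xi)\rightsquigarrow W^\cl_t(\xi)$ and
$e^{itN_1}\rightsquigarrow e^{it\|u\|^2}$.
\end{proposition}

\begin{proof}
The function $\varepsilon(t)=\sup_{|s|\le t}\err(U_s)$ is nondecreasing and
bounded by $2$. We first show that it vanishes.

\emph{The propagator controls the density.} By \eqref{eq:rho}, and since $g$
commutes with $Y_n$,
\begin{align*}
 [\rho_t(g)]_n={}&\psi^*U_t^*gU_t[\psi]_n+\psi^*U_t^*g[U_t]_n\psi^\cl\\
 &+\psi^*[U_t^*]_n\,gU_t^\cl\psi^\cl+[\psi^*]_nU_t^{\cl*}gU^\cl_t\psi^\cl\,.
\end{align*}
In the first three terms $\psi^*$ acts on vectors with $N_1\le R$, where its
norm is at most $\sqrt{R+1}$. On a localized vector, the first and last terms
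tend to zero by Lemma~\ref{lem:zero}. By unitarity,
$[U_t^*]_n=-U_t^*[U_t]_nU_t^{\cl*}$. Hence
\begin{equation}\label{eq:errrho}
 \err(\rho_t(g))\le2(R+1)\|g\|_\infty\,\varepsilon(|t|)\,.
\end{equation}

\emph{The density controls the meson field.} Take
$\xi=e^{it\omega}\lambda_x$ in \eqref{eq:phi}, so that
$\|g_s^\xi\|_\infty\le2\|\lambda_0\|^2$. Lemma~\ref{lem:zero} and
\eqref{eq:errrho} give $\err(v_t(x))\le C_R|t|\,\varepsilon(|t|)$ for every
$x$. Since $\|[v_t]_nG\|^2=\int\|[v_t(x)]_nG(x)\|^2\,\dd x$, we obtain
\[
 \err(v_t)\le C_R|t|\,\varepsilon(|t|)\,.
\]

\emph{The meson field controls the propagator.} For localized $F$,
differentiate
$U_s^*Y_nU^\cl_sF=(U_s^*e^{-ish})Y_n(e^{ish}U_s^\cl)F$ by means of
\eqref{eq:U}. This is allowed because $N\le R$ on the range of $Y_n$. We get
Duhamel's formula
\[
 [U_t]_nF=-i\int_0^tU_tU_s^*\,[v_s]_n\,U_s^\cl F\,\dd s\,.
\]
Hence $\varepsilon(t)\le C_R\int_0^ts\,\varepsilon(s)\,\dd s$, and
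$\varepsilon=0$ by Gronwall's lemma.

By \eqref{eq:errrho}, $\err(\rho_t(g))=0$ for all $t$ and $g$. Duhamel's
formula for \eqref{eq:W} gives
\[
 \|[W_t(\xi)]_nF\|\le\|[W_0(\xi)]_nF\|
 +\Bigl|\int_0^t\|[\rho_s(g^\xi_s)]_nW_s^\cl(\xi)F\|\,\dd s\Bigr|
 \longrightarrow0
\]
for localized $F$. If $F$ has bounded support, this holds for all large $R$,
and \eqref{eq:tight} lets us replace $Y_n$ by $J_n$. Such $F$ are dense, so
$W_t(\xi)\rightsquigarrow W_t^\cl(\xi)$. The same argument applies to
$e^{itN_1}$, because $N_1=\rho_t(1)$ and $\|u\|^2=\rho_t^\cl(1)$.
\end{proof}

\subsection{Asymptotic Weyl operators}
The case $q=1$ of the next theorem is \cite[Theorem 5.2]{AFO}.

\begin{thm}\label{thm:weyl}
Assume \eqref{A1}--\eqref{A4}. Then $\mu(\sX)=1$, and
$W^\pm(\xi)\rightsquigarrow e^{i\sqrt2\Re\langle\xi,\Lambda^\pm\rangle}$ for
every $\xi\in\fH$. Consequently, for all $\xi^1,\dots,\xi^q\in\fH$ and all
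signs $\sigma_1,\dots,\sigma_q$,
\[
 \lim_n\Bigl\langle\Psi_n,\prod_{l=1}^qW^{\sigma_l}(\xi^l)\Psi_n\Bigr\rangle
 =\int_\sX\prod_{l=1}^q
 e^{i\sqrt2\Re\langle\xi^l,\Lambda^{\sigma_l}(u,z)\rangle}\,\dd\mu(u,z)\,.
\]
Moreover, for $\xi\in C_0^\infty(\R^d\smallsetminus\{0\})$ and
$\mu_\tau=(\Phi_\tau)_*\mu$,
\begin{align*}
 \lim_n\langle\Psi_n,W^\pm(\xi)\Psi_n\rangle
 ={}&\int_\sX e^{i\sqrt2\Re\langle\xi,z\rangle}\,\dd\mu\\
 &+i\sqrt2\int_0^{\pm\infty}\!\!\int_\sX e^{i\sqrt2\Re\langle\xi_\tau,z\rangle}
 \Im\bigl\langle\xi_\tau,\omega^{-1/2}\chi\,\widehat{|u|^2}\bigr\rangle
 \,\dd\mu_\tau\,\dd\tau\,.
\end{align*}
\end{thm}

\begin{proof}
Corollary~\ref{cor:X} gives $\mu(\sX)=1$. Let $F,G\in\sT$ and
$\xi\in C_0^\infty(\R^d\smallsetminus\{0\})$. By Lemma~\ref{lem:cook} and
\eqref{eq:Q}, $\langle Q_nF,W_t(\xi)Q_nG\rangle$ converges as $t\to\pm\infty$
uniformly in $n$. We may therefore exchange the two limits.
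Proposition~\ref{prop:finite} and dominated convergence give
\[
 \lim_n\langle Q_nF,W^\pm(\xi)Q_nG\rangle
 =\lim_{t\to\pm\infty}\langle F,W_t^\cl(\xi)G\rangle
 =\bigl\langle F,e^{i\sqrt2\Re\langle\xi,\Lambda^\pm\rangle}G\bigr\rangle\,.
\]
The equality of the outer terms extends to all $\xi\in\fH$. Indeed the
right-hand side is continuous in $\xi$, while the Weyl relations and
\eqref{eq:cont} give
$\limsup_n\|(W^\pm(\xi)-W^\pm(\xi'))Q_nG\|\le C_G\|\xi-\xi'\|$. Now apply
\eqref{eq:crit} and take products.

For the last formula, integrate the classical equation \eqref{eq:W} over time
and over $\mu$. By \eqref{eq:energy} and \eqref{eq:decay}, the integrand is at
most $C_\xi\langle\tau\rangle^{-1-\nu}(\sE_0+\|u\|^4)$. Here $\sE_0$ is
$\mu$-integrable by Corollary~\ref{cor:X}. So is $\|u\|^4$, by
Proposition~\ref{prop:finite} and Lemma~\ref{lem:gen}(a) with $B_n=N_1$ and
$\Theta_n=\Psi_n$. Hence Fubini's theorem applies.
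\end{proof}

\subsection{Correlation functions, transition and scattering amplitudes}
\label{sec:corr}
Only a moment bound is still needed. We use the following classical criterion
(see \cite{Ch}, \cite[Theorem 5.2.14]{BR} and \cite[Section 4]{DG00}). Consider
a regular representation of the Weyl relations over $\fH$, with annihilation
operators $\tilde a$, and let
\[
 \mathfrak n(\Theta)=\sup\sum_l\|\tilde a(f_l)\Theta\|^2\,,
\]
the supremum being over finite orthonormal families $(f_l)$ in $\fH$.
\emph{If $\mathfrak n$ is finite on a dense set, then the representation is a
multiple of the Fock representation, and $\mathfrak n$ is the quadratic form of
its number operator.}

\begin{lemma}\label{lem:Npm}
The representations $W^\pm$ are multiples of the Fock representation. Their
number operators satisfy $(N^\pm+1)^p\le C^pL^p$ for all $p\ge0$.
\end{lemma}

\begin{proof}
Let $\Theta\in\sD(L^{1/2})$, with $\hb$ fixed. Lemma~\ref{lem:gen}(a), with
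$I_n=1$, shows that $\phi_t(\xi)\Theta\to\phi^\pm(\xi)\Theta$ weakly. So for
every finite orthonormal family,
\[
 \sum_l\|a^\pm(f_l)\Theta\|^2
 \le\sup_t\sum_l\|a(e^{-it\omega}f_l)\Theta(t)\|^2
 \le\sup_t\|N_2^{1/2}\Theta(t)\|^2\le\tfrac2m\|L^{1/2}\Theta\|^2\,.
\]
The criterion applies, and $N^\pm+1\le CL$. The operators $W^\pm(\xi)$ commute
with $N_1$, so their definition gives
$e^{itL/\hb}W^\pm(\xi)e^{-itL/\hb}=W^\pm(e^{it\omega}\xi)$. Since
$e^{it\omega}$ preserves orthonormality, $e^{itL/\hb}$ preserves the form of
$N^\pm$. Thus $N^\pm$ and $L$ strongly commute, and the inequality can be
raised to any power.
\end{proof}

A \emph{monomial of degree $r$} is a product $A$ of $r$ operators of the form
$\phi^\sigma(\xi)$, $a^\sigma(\xi)$ or $a^{\sigma,*}(\xi)$, with one sign
$\sigma$ and arbitrary vectors $\xi\in\fH$. The function $A^\cl$ on $\sX$ is
obtained by replacing these factors by $2\Re\langle\xi,\Lambda^\sigma\rangle$,
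$\langle\xi,\Lambda^\sigma\rangle$ and $\langle\Lambda^\sigma,\xi\rangle$
respectively.

\begin{thm}\label{thm:corr}
Assume \eqref{A1}--\eqref{A4} and, for some real $p\ge1$,
\begin{equation}\label{eq:moment}
 \sup_n\langle\Psi_n,L^p\Psi_n\rangle<\infty\,.
\end{equation}
Let $A,B$ be monomials, of equal or opposite signs, whose degrees satisfy
$r,r'\le p$ and $r+r'<2p$. Then $A^\cl,B^\cl\in L^2(\mu)$ and
\[
 \lim_n\langle A\Psi_n,B\Psi_n\rangle=\int_\sX\overline{A^\cl}\,B^\cl\,\dd\mu\,.
\]
\end{thm}

\begin{proof}
Let $A$ have sign $\sigma$ and degree $r\le p$. By Lemma~\ref{lem:Npm}, the
bound \eqref{eq:number} holds for $a^{\sigma,\sharp}$ and $N^\sigma$, and
\begin{equation}\label{eq:bound}
 \sup_n\|(N^\sigma+1)^{(p-r)/2}A\Psi_n\|<\infty\,.
\end{equation}
We claim that $A^\cl\in L^2(\mu)$ and
\begin{equation}\label{eq:claim}
 J_n^*A\Psi_n\to A^\cl\ \text{ weakly}\,,\qquad\text{and}\qquad
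 A\Psi_n-J_nA^\cl\to0\ \text{ if }r<p\,.
\end{equation}
This implies the theorem, because one of $r,r'$ is less than $p$.

For $r=0$ the claim is in Lemma~\ref{lem:iso}. For $r\ge1$ we may assume by
linearity that $A=\phi^\sigma(\xi)A'$. By induction, $\Theta_n=A'\Psi_n$
satisfies $\Theta_n-J_n(A')^\cl\to0$. Theorem~\ref{thm:weyl} and
Lemma~\ref{lem:gen}(a) then give $A^\cl\in L^2(\mu)$ and the weak convergence.
If $r<p$, let $\theta=\min(1,p-r)$. From
$\phi^\sigma(\xi)^4\le C(N^\sigma+1)^2$ and operator monotonicity we get
$|\phi^\sigma(\xi)|^{2+2\theta}\le C(N^\sigma+1)^{1+\theta}$. By
\eqref{eq:bound} for $A'$, Lemma~\ref{lem:gen}(b) applies and gives the strong
convergence.
\end{proof}

The remaining limits of \cite[Section 5]{AFO} are special cases. The
expectation of a monomial of degree $q$ is understood as a quadratic form, with
the first $\lfloor q/2\rfloor$ factors moved to the left vector as adjoints.

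\begin{corollary}\label{cor:AFO}
Assume \eqref{A1}--\eqref{A4}, and let $A$ be a monomial of degree $q$. Then
\[
 \lim_n\langle\Psi_n,A\Psi_n\rangle=\int_\sX A^\cl\,\dd\mu
\]
in each of the following cases:
\begin{enumerate}[label=\textup{\roman*)}]
\item $q=1$;
\item $q\le2p-1$, where $p\ge1$, $\Psi_n\in\sH^{(j_n)}$,
 $\hb_nj_n\to\delta^2$ with $\delta>0$, and
 $\sup_n\langle\Psi_n,(H+b)^p\Psi_n\rangle<\infty$ for a constant $b$ with
 $H+b\ge0$ in these sectors.
\end{enumerate}
In case \textup{ii)}, $\mu$ is concentrated on
$\{(u,z)\in\sX:\|u\|=\delta\}$.
\end{corollary}

\begin{proof}
In case i), \eqref{eq:moment} holds with $p=1$ by \eqref{A4}. In case ii),
$L-(H+b)$ is a constant on $\sH^{(j_n)}$, bounded in $n$, so \eqref{eq:moment}
holds again. Apply Theorem~\ref{thm:corr} with $r=\lfloor q/2\rfloor$ and
$r'=\lceil q/2\rceil\le p$. In case ii), Proposition~\ref{prop:finite} gives
$\int e^{it\|u\|^2}\dd\mu=e^{it\delta^2}$ for all $t$, so $\|u\|=\delta$ almost
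everywhere.
\end{proof}

\begin{remark}
Case i) is Proposition 5.4 and Corollary 5.5 of \cite{AFO}. Case ii) is
Proposition 5.6 and Corollary 5.7 there. Proposition 5.6 also restates its
limit for position space kernels. We read that restatement as tested against
products of one-particle functions, since already the two-point kernel of a
vacuum is $\hb$ times a Dirac distribution.
\end{remark}

\begin{remark}
Suppose that the $\Psi_n$ are asymptotic vacua, so that $a^\pm(\xi)\Psi_n=0$
for all $\xi$. Then \eqref{eq:claim} with $r=p=1$, applied to a countable dense
set of $\xi$, gives $\Lambda^\pm=0$ $\mu$-almost everywhere. This is the
concentration on radiationless solutions of \cite[Theorem 6.1]{AFO}, without
the moment of order $3/2$ assumed there.
\end{remark}

\section{Two open problems}\label{sec:open}

\begin{enumerate}[label=\roman*)]
\item \emph{Rates:} The isometries $J_n$ are only as good as the convergence
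 in \eqref{A4}. Can a quantitative form of \eqref{A4} be turned into a rate in
 Theorem~\ref{thm:weyl}?
\item \emph{Weaker hypotheses:} Confinement enters our finite time argument in
 Lemma~\ref{lem:zero}, whereas the propagation theorem of \cite{AF} does not
 assume it. The ultraviolet cutoff enters through $\|\lambda_0\|<\infty$. We do
 not know whether the direct comparison of propagators works without these
 assumptions.
\end{enumerate}

\end{document}
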